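\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Almost Einstein manifolds]{A sphere theorem for almost Einstein manifolds and the curvature operator of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Li conjectured that a compact $n$-manifold with $(n+\frac{n-2}{n})$-positive curvature operator of the second kind is diffeomorphic to a spherical space form. We prove the conjecture in every dimension $n\ge5$ for metrics satisfying the pointwise condition $|\Ric-\frac sn g|\le\varepsilon\frac sn$, where $s$ is the scalar curvature and $\varepsilon>0$ is independent of $n$. The Ricci flow of such a metric converges to constant curvature, although its sectional and isotropic curvatures may be negative. The proof applies the Bochner technique to a time slice of the flow, using derivative estimates whose constants do not depend on the dimension.
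\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected Riemannian $n$-manifold and let $V$ be one of its tangent spaces. We choose signs so that $R_{ijij}$ is a sectional curvature, and we sum over repeated indices. The curvature tensor acts on $\wedge^2V$ as the curvature operator of the first kind $\hat R$. On the space $S^2_0(V)$ of traceless symmetric tensors it defines the curvature operator of the second kind $\mathring R$ (see \cite{BK}) by
$$\langle \mathring R S,S'\rangle=R_{ijkl}S_{jk}S'_{il}.$$
Let $\lambda_1\le\dots\le\lambda_N$, $N=\frac{(n-1)(n+2)}2$, be the eigenvalues of $\mathring R$. For a real number $k$ with $1\le k<N$, the operator is called $k$-nonnegative, or $k$-positive, if
$\lambda_1+\dots+\lambda_{[k]}+(k-[k])\lambda_{[k]+1}$ is nonnegative, or positive, at every point.

Nishikawa \cite{N} conjectured that compact manifolds with $\mathring R>0$ are diffeomorphic to spherical space forms. This was proved by Cao, Gursky and Tran \cite{CGT} under $2$-positivity. Their hypothesis was weakened to $3$-positivity by Li \cite{L1} and to $\frac{10}3$-positivity by Cheng and Wang \cite{CW}. Li \cite{L2} also showed that $4\frac12$-positivity implies positive isotropic curvature, a condition now accessible to the Ricci flow in all dimensions \cite{BT}. All these sphere theorems pass through isotropic curvature, and $k$ stays bounded as $n$ grows. Much more is expected. Li conjectured (see \cite{L2,FLD}) that \emph{a compact manifold with $(n+\frac{n-2}n)$-positive $\mathring R$ is diffeomorphic to a spherical space form}. The constant is that of $S^{n-1}\times S^1$, which is $(n+\frac{n-2}n)$-nonnegative.

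The Bochner technique does allow $k$ to grow linearly with $n$, but so far it has given either rational homology or rigidity of metrics that solve an elliptic equation. Nienhaus, Petersen and Wink \cite{NPW} obtained rational homology spheres for $k=\frac{n+2}2$. For Einstein metrics, Dai and Fu \cite{DF} extended work of Kashiwada \cite{K} and proved constant curvature for $k=[\frac{n+2}4]$, $n\geq 11$. Harmonic curvature is treated in \cite{FLD}. Recently Li and Petersen \cite{LP} proved that Einstein manifolds of dimension $n\ge5$ with $C_n$-nonnegative $\mathring R$ have constant curvature, where
\begin{equation}\label{Cn}
\begin{gathered}
C_n=\frac{3(n-1)}4\,\frac{A_n+8}{A_n+B_n}\sim\frac{5n}4,\\
A_n=12-\frac{20}n+\frac{16}{n(n-2)^2},\qquad B_n=\frac{8(n-4)}{n(n+2)}.
\end{gathered}
\end{equation}

Here we replace the Einstein equation by a pointwise inequality and obtain a differentiable sphere theorem at the conjectured threshold. Write $s$ for the scalar curvature, $E=\Ric-\frac sng$, and $|E|^2=E_{ij}E_{ij}$.

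\begin{theorem}\label{th1}
There is a constant $\varepsilon>0$, independent of $n$, with the following property. If $(M,g)$ is a compact manifold of dimension $n\ge5$, $\mathring R$ is $(n+\frac{n-2}n)$-positive, and
\begin{equation}\label{pinch}
|E|\le\varepsilon\,\frac sn
\end{equation}
at every point, then $M$ is diffeomorphic to a spherical space form.
\end{theorem}

This follows from a stronger statement. Put $k_n=\frac{99}{100}C_n$.

\begin{theorem}\label{th2}
There is a constant $\varepsilon>0$, independent of $n$, with the following property. If $(M,g)$ is a compact manifold of dimension $n\ge5$ with $s>0$, $\mathring R$ is $k_n$-nonnegative, and \eqref{pinch} holds at every point, then the normalized Ricci flow starting at $g$ converges to a metric of constant positive curvature.
\end{theorem}

Nothing is assumed about the volume, the diameter, the oscillation of $s$, or derivatives of the curvature. An Einstein metric is a fixed point of the normalized flow, so Theorem \ref{th2} contains the rigidity theorem of \cite{DF} for $n\ge5$.

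\begin{remark}
The order $s/n$ in \eqref{pinch} is optimal for Theorem \ref{th2}, because $S^{n-1}\times S^1$ is $k_n$-nonnegative and has $|E|=s/\sqrt{n(n-1)}$. We do not prove Li's conjecture without \eqref{pinch}, and the constant $\varepsilon$ given by the proof is very small.
\end{remark}

\begin{remark}
For $n\ge6$ the hypotheses of Theorem \ref{th1} do not imply positive isotropic curvature. Let $X$ be the self-dual Weyl tensor on $\mathbb R^4\subset\mathbb R^n$ with eigenvalues $2,-1,-1$, let $I$ be the curvature tensor of the unit sphere, and let $1<c<\frac16(n+\frac{n-2}n)$. The second-kind eigenvalues of $I+cX$ are $1-2c$ (three times), $1+c$ (six times) and $1$. So this Einstein tensor is $(n+\frac{n-2}n)$-positive. It has a negative isotropic curvature, and it has the sectional curvature $1-\frac c2$, which can be about $-\frac n{12}$.

Such tensors occur on closed manifolds satisfying the hypotheses. In normal coordinates on $S^n$, add $-\frac c3\chi X_{ikjl}x^kx^l$ to $g_{ij}$. Here $\chi=\psi(L^{-1}\log|x|)$, and $0\le\psi\le1$ equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. The new curvature is $I+c\chi X+o(1)$ as $L\to\infty$, so Theorem \ref{th1} applies for large $L$.
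\end{remark}

We do not show that $k$-positivity is preserved by the flow. Instead, we run the flow for a time comparable to $1/\max|\Ric|$. The positivity of the Bochner term survives that long, and the bound on $E$ becomes a bound on $\nabla^2E$. The Bochner formula on that time slice then forces the Weyl tensor to be small, and Hamilton's convergence criterion applies.

The use of the Ricci flow on almost Einstein metrics is not new; see for instance Ye \cite{Y}. The difficulty here is uniformity in $n$. The usual estimates are written in terms of $|R|$, which is not suitably controlled by our hypotheses, and their constants depend on $n$. We use instead the largest operator norm obtained by viewing a tensor as a matrix. This norm is submultiplicative under contractions, it is bounded by $k$-nonnegativity, and Shi's estimates \cite{S} hold in it with absolute constants. Apart from standard facts about the Ricci flow, the only outside input is an algebraic inequality from \cite{LP}, stated as Proposition \ref{LP}.

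\section{Preliminaries}

Throughout, $n\ge5$ and $C$ denotes an absolute constant, which may change from line to line. We write $|T|$ for the full tensor norm and put
$$\rho=\frac sn,\qquad\kappa=\frac{\rho}{n-1}.$$
With $\circledast$ denoting the Kulkarni--Nomizu product and $W$ the Weyl tensor,
\begin{equation}\label{dec}
R=\frac\kappa2\,g\circledast g+\frac1{n-2}E\circledast g+W,\qquad
\mathring R=\kappa\Id+\frac1{n-2}J_E+\mathring W.
\end{equation}
Here $J_E(S)$ is the traceless part of $ES+SE$, so $J_E$ has operator norm at most $2|E|$. Moreover $\tr\mathring W=0$ and $\tr\mathring R=N\kappa$. The contracted Bianchi identity reads $d\rho=\frac2{n-2}\operatorname{div}E$. Since a contraction increases $|\cdot|$ by a factor at most $\sqrt n$, we have
\begin{equation}\label{schur}
|\nabla\rho|\le\frac C{\sqrt n}|\nabla E|,\qquad|\nabla^2\rho|\le\frac C{\sqrt n}|\nabla^2E|,\qquad|\Delta\rho|\le C|\nabla^2E|.
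\end{equation}

\begin{definition}
Let $T$ be a tensor and let $J$ be a subset of its slots. Denote by $\|T\|_J$ the operator norm of $T$ as a map $V^{\otimes J}\to V^{\otimes J^c}$. Thus $\|T\|_J=\|T\|_{J^c}\le|T|$ and $\|T\|_\emptyset=|T|$. Set
$$\|T\|=\max\{\|T\|_J:\ J\ne\emptyset,\ J^c\neq\emptyset\}.$$
\end{definition}

Below, $T*T'$ denotes a contraction of some slots of $T$ with the same positive number of slots of $T'$. No two slots of the same factor are contracted.

\begin{lemma}\label{alg}
If $T$ has a free slot in $T*T'$, then $|T*T'|\le\|T\|\,|T'|$. If both factors have a free slot, then $\|T*T'\|\le\|T\|\,\|T'\|$.
\end{lemma}

\begin{proof}
For the first inequality, view $T$ as a map from its contracted slots to its free slots.

For the second, divide the free slots into nonempty sets of inputs and outputs. After interchanging $T$ and $T'$ if necessary, $T$ has an input and $T'$ has an output. Let $\mathsf T$ be $T$, viewed as a map from its inputs to its outputs and contracted slots. Let $\mathsf T'$ be $T'$, viewed as a map from its inputs and contracted slots to its outputs. These maps have norms at most $\|T\|$ and $\|T'\|$, and $T*T'=(\Id\otimes\mathsf T')\circ(\mathsf T\otimes\Id)$.
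\end{proof}

Since $|g\otimes g|=n$ and $|E\otimes g|=\sqrt n|E|$, the decomposition \eqref{dec} gives
\begin{equation}\label{Rnorm}
\|R\|\le\|W\|+6\rho\qquad\text{if }|E|\le\rho.
\end{equation}

Hamilton's quadratic expression is
$$Q(R)_{ijkl}=R_{ijpq}R_{klpq}+2R_{ipkq}R_{jplq}-2R_{iplq}R_{jpkq}.$$
By Lemma \ref{alg}, $\|Q(R)\|\le5\|R\|^2$ and $|Q(R)|\le5|R|^2$. For Weyl tensors $W$ and $X$,
$$\langle Q(X),W\rangle=\alpha+4\beta,\qquad\alpha=W_{ijkl}X_{ijpq}X_{klpq},\quad\beta=W_{ijkl}X_{ipkq}X_{jplq}.$$
We define
$$\omega(W)=\max\{\langle Q(X),W\rangle:\ X\text{ is a Weyl tensor},\ |X|=1\}.$$
This function is convex and positively homogeneous, and
\begin{equation}\label{om}
\langle Q(W),W\rangle\le\omega(W)|W|^2,\qquad\omega(W)\le5\|W\|.
\end{equation}

Now let $\partial_tg=-2\Ric$, and put $\Box=D_t-\Delta$, where $D_t$ is the time derivative in Uhlenbeck's moving frames. Then $\Box R=Q(R)$; see \cite[Chapter 2]{Br}. Let $(E\wedge E)_{ijkl}=E_{ik}E_{jl}-E_{il}E_{jk}$, and let the subscripts $W$ and $0$ denote Weyl and traceless parts. The components of $\Box R=Q(R)$ are (see \cite[Section 2]{BW})
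\begin{align}
\Box\rho&=2\rho^2+\tfrac2n|E|^2,\label{erho}\\
\Box E_{ij}&=2R_{ipjq}E_{pq}+2\rho E_{ij}-\tfrac2n|E|^2g_{ij}\label{eE1}\\
&=2W_{ipjq}E_{pq}+\tfrac{2(n-2)}{n-1}\rho E_{ij}-\tfrac4{n-2}((E^2)_0)_{ij},\label{eE2}\\
\Box W&=Q(W)+\tfrac2{n-2}(E\wedge E)_W.\label{eW}
\end{align}
The last term in \eqref{eW} has norm at most $\frac3{n-2}|E|^2$. We also use the commutation formula
\begin{equation}\label{comm}
\Box\nabla_aT_{i_1\dots i_r}=\nabla_a\Box T_{i_1\dots i_r}+2\sum_{\ell=1}^rR_{api_\ell q}\nabla_pT_{i_1\dots q\dots i_r},
\end{equation}
in which $q$ occupies the $\ell$-th slot; see \cite{H3}. Finally, a convex, positively homogeneous, $O(n)$-invariant function $\phi$ of a tensor is a maximum of linear functions. Hence $\Box\phi(T)\le\phi(\Box T)$ in the barrier sense, which is enough for the maximum principle.

For $S\in S^2_0(V)$ and a Weyl tensor $X$, let $S\cdot X$ be the sum of the actions of $S$ on the four slots of $X$. Let $S\diamond X$ be the sum of the actions on the first two slots minus the sum of the actions on the last two.

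\begin{proposition}[Li--Petersen {\cite[Proposition 1.3]{LP}}]\label{LP}
For every Weyl tensor $X$ in dimension $n\geq4$ and every $S\in S^2_0(V)$,
$$\frac{3A_n}8|S\diamond X|^2+|S\cdot X|^2+16|\mathring XS|^2\le A_n|S|^2|X|^2.$$
\end{proposition}

From \eqref{Cn} we have $A_n\ge8$, $A_n+B_n\le12$ and $0<B_n\le\frac12$. Therefore
\begin{equation}\label{Cbounds}
\tfrac{39}{32}(n-1)\le C_n\le\tfrac32(n-1)\le\tfrac N2.
\end{equation}

\section{A Bochner formula for almost Einstein manifolds}

\begin{proposition}\label{boch}
On any Riemannian manifold,
$$\frac12\Delta|W|^2\ge\big(2\rho-\omega(W)-2|E|\big)|W|^2-4|\nabla^2E|\,|W|.$$
\end{proposition}

\begin{proof}
The second Bianchi identity and the Ricci identity give (see \cite[Chapter 2]{Br})
\begin{align*}
\Delta R_{ijkl}={}&-Q(R)_{ijkl}+\Ric_{ip}R_{pjkl}+\Ric_{jp}R_{ipkl}\\
&+\nabla_i\nabla_k\Ric_{jl}-\nabla_i\nabla_l\Ric_{jk}-\nabla_j\nabla_k\Ric_{il}+\nabla_j\nabla_l\Ric_{ik}.
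\end{align*}
We pair this with the totally traceless tensor $W$. By \eqref{eW} and \eqref{dec},
\begin{align*}
\langle Q(R),W\rangle&=\langle Q(W),W\rangle+\tfrac2{n-2}\langle E\wedge E,W\rangle,\\
E_{ip}R_{pjkl}W_{ijkl}&=E_{ip}W_{pjkl}W_{ijkl}+\tfrac1{n-2}\langle E\wedge E,W\rangle.
\end{align*}
The terms in $E\wedge E$ cancel, and we obtain
$$\langle\Delta W,W\rangle=2\rho|W|^2-\langle Q(W),W\rangle+2E_{ip}W_{pjkl}W_{ijkl}+4W_{ijkl}\nabla_i\nabla_kE_{jl}.$$
The assertion follows from \eqref{om}.
\end{proof}

The next two results draw from $k_n$-nonnegativity all that we need.

\begin{lemma}\label{bound}
If $\mathring R$ is $k_n$-nonnegative and $|E|\le\rho$, then $\|W\|\le32\rho$.
\end{lemma}

\begin{proof}
Put $k=k_n$ and $\lambda=\lambda_{\lceil k\rceil}\ge0$, and let $\mathring R_-\ge0$ be the negative part of $\mathring R$. The hypothesis gives $\tr\mathring R_-\le k\lambda$ and $(N-k)\lambda\le\tr\mathring R=N\kappa$. By \eqref{Cbounds},
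$$\tr\mathring R_-\le2k\kappa\le3\rho.$$
Extend $\mathring W$ and $\mathring R_-$ by zero to the space $S^2(V)$ of all symmetric tensors. By \eqref{dec}, both operators
$$\mathcal N=4\kappa\Id+\mathring R_-,\qquad\mathcal P=\mathring W+\mathcal N$$
are nonnegative on $S^2(V)$.

Any nonnegative operator $\mathcal B$ on $S^2(V)$ is represented by a tensor $b_{abcd}=\sum_\nu h^\nu_{ab}h^\nu_{cd}$ with symmetric $h^\nu$. Put $m_{\mathcal B}=\sum_\nu(h^\nu)^2$, and write $\|\cdot\|_{op}$ for operator norms. For arbitrary matrices $u$ and $v$,
$$\Big|\sum_\nu\langle h^\nu uh^\nu,v\rangle\Big|\le\Big(\sum_\nu|h^\nu u|^2\Big)^{1/2}\Big(\sum_\nu|vh^\nu|^2\Big)^{1/2}\le\|m_{\mathcal B}\|_{op}|u||v|.$$
Also $\mathcal B^2\le\|\mathcal B\|_{op}\mathcal B$. Applying this to the symmetric parts of $x\otimes e_i$ and summing over $i$ gives $|b(x,\cdot,\cdot,\cdot)|^2\le\|\mathcal B\|_{op}\,m_{\mathcal B}(x,x)$. Thus
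\begin{equation}\label{psd}
\|b\|_{\{1,3\}},\ \|b\|_{\{1,4\}}\le\|m_{\mathcal B}\|_{op},\qquad\|b\|_{\{1\}}^2\le\|\mathcal B\|_{op}\|m_{\mathcal B}\|_{op}.
\end{equation}

The operator $\mathring W$ is represented by
\begin{equation}\label{w}
w_{abcd}=\tfrac12(W_{cabd}+W_{cbad}).
\end{equation}
The symmetries of $W$ give
$$w_{abbd}=0,\qquad w_{abcd}=-w_{acbd}-w_{adbc},\qquad W_{cabd}=\tfrac23(w_{abcd}-w_{cbad}).$$
The first relation shows that $m_{\mathcal P}=m_{\mathcal N}$, and
$$\|m_{\mathcal N}\|_{op}\le2(n+1)\kappa+\tr\mathring R_-\le6\rho.$$
By \eqref{psd}, both $\|w\|_{\{1,3\}}$ and $\|w\|_{\{1,4\}}$ are at most $12\rho$. The second relation then gives $\|\mathring W\|_{op}=\|w\|_{\{1,2\}}\le24\rho$. Since $\|\mathcal N\|_{op}\le4\rho$, we get $\|\mathcal P\|_{op}\le28\rho$. Using \eqref{psd} again,
$$\|w\|_{\{1\}}\le\big(\sqrt{168}+\sqrt{24}\big)\rho\le18\rho.$$
By the symmetries of $w$, these cases cover all subsets $J$, so $\|w\|\le24\rho$. The third relation gives $\|W\|\le32\rho$.
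\end{proof}

\begin{proposition}\label{range}
If $\mathring R$ is $k_n$-nonnegative, then
$$\omega(W)\le\Big(2-\frac1{50}\Big)\rho+6|E|.$$
\end{proposition}

\begin{proof}
We use the weights of \cite{LP}, which refine those of \cite{DF}. Two changes are needed: the weights are built from a Weyl tensor $X$ unrelated to $W$, and we keep a uniform margin.

Fix $X$ with $|X|=1$, and consider the following quadratic forms on $S^2_0(V)$:
\begin{align*}
q_1(S)&=S_{ip}S_{iq}X_{pjkl}X_{qjkl},& q_2(S)&=S_{ip}S_{jq}X_{pqkl}X_{ijkl},\\
q_3(S)&=S_{ip}S_{kq}X_{pjql}X_{ijkl},& q_4(S)&=|\mathring XS|^2.
\end{align*}
We identify quadratic forms with symmetric operators. Expanding gives
$$|S\cdot X|^2=4q_1+4q_2+8q_3,\qquad|S\diamond X|^2=4q_1+4q_2-8q_3.$$
To compute $\tr q_r$, replace $S_{ab}S_{cd}$ by $\frac12(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})-\frac1n\delta_{ab}\delta_{cd}$. To compute $\tr(\mathring Wq_r)$, replace it by the tensor \eqref{w}. The first Bianchi identity then gives, as in \cite[Section 3]{DF},
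$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&q_1&q_2&q_3&q_4\\\hline
\tr q_r&\frac{n+1}2-\frac1n&-\frac12-\frac1n&\frac14-\frac1n&\frac34\\
\tr(\mathring Wq_r)&0&-\frac34\alpha&\frac12\beta-\frac14\alpha&\frac18\alpha-\beta
\end{array}$$

It follows that $|S\diamond X|^2$ has trace $2(n-1)$, and its pairing with $\mathring W$ is $-(\alpha+4\beta)$. For the form $|S\cdot X|^2+16q_4(S)+B_n|S|^2$, both numbers are three times as large. Define
$$\Omega(S)=\frac{\frac{3A_n}8|S\diamond X|^2+|S\cdot X|^2+16q_4(S)+B_n|S|^2}{\frac34(n-1)(A_n+8)}.$$
Then
\begin{equation}\label{Omtr}
\tr\Omega=1,\qquad\tr(\mathring W\Omega)=-\frac{\langle Q(X),W\rangle}{2(n-1)}.
\end{equation}

By Proposition \ref{LP}, $\Omega\le C_n^{-1}\Id$. The denominator in the definition of $\Omega$ is at most $15(n-1)$, while
$$NB_n=\frac{4(n-1)(n-4)}n\ge\frac45(n-1).$$
Hence $\Omega\ge\frac1{100N}\Id$, and we may write
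$$\Omega=\frac1{100N}\Id+\frac{99}{100}\Omega',\qquad0\le\Omega'\le\frac1{k_n}\Id,\quad\tr\Omega'=1.$$
Among such operators $\Omega'$, the quantity $\tr(\mathring R\Omega')$ is least when the weight is placed on the lowest $k_n$ eigenvalues of $\mathring R$. So it is nonnegative, and $\tr(\mathring R\Omega)\ge\kappa/100$. By \eqref{dec} and \eqref{Omtr},
$$\frac\kappa{100}\le\kappa+\frac{2|E|}{n-2}-\frac{\langle Q(X),W\rangle}{2(n-1)}.$$
Multiplying by $2(n-1)$ and maximizing over $X$ completes the proof.
\end{proof}

\section{Proof of the main theorems}

We begin with the condition that the flow has to reach. It is a pinching condition of the type introduced by Huisken \cite{Hu}, at the scale $s/n$.

\begin{lemma}\label{target}
If $(M,g)$ is compact, $\rho>0$ and $|E|+|W|\le\rho/10$, then the normalized Ricci flow starting at $g$ converges to a metric of constant positive curvature.
\end{lemma}

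\begin{proof}
Put $f=|E|+|W|$ and consider the ODE $R'=Q(R)$. By \eqref{eE2} and \eqref{eW}, in the sense of upper derivatives,
$$f'\le\Big(2-\frac2{n-1}\Big)\rho|E|+\frac7{n-2}|E|^2+(2|E|+5|W|)|W|.$$
When $f\le\frac3{28}\rho$, the right side is at most $(2-\frac1{n-1})\rho f$. Since $\rho'\ge2\rho^2$, both $f/\rho$ and $f/\rho^{1-\gamma}$ are then nonincreasing, where $\gamma=\frac1{2(n-1)}$. Thus the set
$$F=\{R:\ f\le\rho/10,\ f\le L\rho^{1-\gamma}\}$$
is closed, convex, $O(n)$-invariant and preserved by the ODE. For large $L$ it contains the curvature of $g$ at every point. As $|R|\to\infty$ in $F$, the tensor $R/\rho$ approaches a tensor of constant positive curvature. So $F$ is a pinching set in the sense of Hamilton. His theorem states that the normalized flow on a compact manifold with $s>0$ converges to constant curvature if the initial curvature lies in a pinching set; see \cite{H2} and \cite[Theorem 5.23]{Br}.
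\end{proof}

Next we carry out the Bernstein argument of \cite{S} with matrix inequalities. When $J$ is a set of slots of $T$, the derivative slot of $\nabla T$ is understood to lie outside $J$.

\begin{lemma}\label{bern}
Let $T$ be a smooth tensor field along a Ricci flow on a compact manifold, for $t\in[t_1,t_2]$ with $t_2-t_1\le4$. For every set $J$ of slots of $T$,
\begin{align*}
\sup\,(t-t_1)\|\nabla T\|_J^2\le{}&\sup\|T\|_J^2\\
&+8\sup\big(\|T\|_J\|\Box T\|_J+(t-t_1)\|\nabla T\|_J\|\Box\nabla T\|_J\big).
\end{align*}
\end{lemma}

\begin{proof}
View $T$, $\nabla T$ and $\nabla^2T$ as maps $\mathsf T_0$, $\mathsf T_1$ and $\mathsf T_2$ defined on $V^{\otimes J}$. For $r=0,1$,
$$\Box(\mathsf T_r^*\mathsf T_r)=-2\mathsf T_{r+1}^*\mathsf T_{r+1}+(\Box\mathsf T_r)^*\mathsf T_r+\mathsf T_r^*\Box\mathsf T_r.$$
Hence the symmetric endomorphism $P=(t-t_1)\mathsf T_1^*\mathsf T_1+\frac12\mathsf T_0^*\mathsf T_0$ satisfies
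$$\Box P\le\big(\|T\|_J\|\Box T\|_J+2(t-t_1)\|\nabla T\|_J\|\Box\nabla T\|_J\big)\Id.$$
Apply the maximum principle to the largest eigenvalue of $P$.
\end{proof}

\begin{lemma}\label{shi}
There are absolute constants $c_0>0$ and $C$ with the following property. Suppose that a Ricci flow on a compact manifold satisfies
$$\|R\|\le K,\qquad|\rho|\le K,\qquad|E|\le e\le K$$
on $[0,\tau]$, where $K\tau\le c_0$. Then at time $\tau$,
$$|\nabla E|\le Ce\,\tau^{-1/2},\qquad|\nabla^2E|\le Ce\,\tau^{-1}.$$
\end{lemma}

\begin{proof}
Rescale so that $\tau=4$ and $K\le c_0/4$. Differentiating $\Box R=Q(R)$ and using \eqref{comm}, we see that $\Box\nabla R$ is a sum of terms $R*\nabla R$, and that $\Box\nabla^2R$ is a sum of terms $R*\nabla^2R$ and $\nabla R*\nabla R$. The number of terms and their coefficients do not depend on $n$. By Lemma \ref{alg},
\begin{gather*}
\|\Box R\|\le5K^2,\qquad\|\Box\nabla R\|\le CK\|\nabla R\|,\\
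\|\Box\nabla^2R\|\le CK\|\nabla^2R\|+C\|\nabla R\|^2.
\end{gather*}

\emph{Estimate of $\nabla R$.} Put $G=\sup_{[0,4]}\sqrt t\,\|\nabla R\|$. Apply Lemma \ref{bern} to $T=R$, for every nonempty proper subset $J$ of its slots. This bounds all the operator norms in the definition of $\|\nabla R\|$ except the one that separates the derivative slot from the other four. By the second Bianchi identity
$$\nabla_aR_{ijkl}=-\nabla_iR_{jakl}-\nabla_jR_{aikl},$$
the exceptional norm is at most twice one of the others. Hence $G^2\le CK^2+CKG^2$. If $c_0$ is small, then $\|\nabla R\|\le CK$ on $[1,4]$.

\emph{Estimate of $\nabla^2R$.} Repeat the argument with $T=\nabla R$ on $[1,4]$ and $G=\sup\sqrt{t-1}\,\|\nabla^2R\|$. Now the exceptional norm separates the outer derivative slot from the rest. The difference $\nabla_a\nabla_bR-\nabla_b\nabla_aR$ is a sum of four terms $R*R$, so this norm is at most another one plus $4K^2$. We obtain
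$$G^2\le CK^2+CKG^2+CK^2G,$$
and so $\|\nabla^2R\|\le CK$ on $[2,4]$.

\emph{Estimates of $\nabla E$ and $\nabla^2E$.} On $[2,4]$, combine \eqref{eE1}, \eqref{comm}, \eqref{schur} and the first part of Lemma \ref{alg}. They give
\begin{gather*}
|\Box E|\le CKe,\qquad|\Box\nabla E|\le CK(|\nabla E|+e),\\
|\Box\nabla^2E|\le CK(|\nabla^2E|+|\nabla E|+e)+C|\nabla E|^2.
\end{gather*}
Apply Lemma \ref{bern} with $J=\emptyset$ and absorb terms as before. The choice $T=E$ on $[2,4]$ gives $|\nabla E|\le Ce$ on $[3,4]$. The choice $T=\nabla E$ on $[3,4]$ then gives $|\nabla^2E|\le Ce$ at $t=4$.
\end{proof}

The following proposition turns positivity of the Bochner term into convergence of the flow. It makes no reference to $\mathring R$.

\begin{proposition}\label{main}
For $\Lambda\ge1$ and $0<\delta\le1$ there is $\varepsilon=\varepsilon(\Lambda,\delta)>0$, independent of $n$, with the following property. If $(M,g)$ is compact of dimension $n\ge5$, $\rho>0$, and
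$$\|W\|\le\Lambda\rho,\qquad\omega(W)\le(2-\delta)\rho,\qquad|E|\le\varepsilon\rho$$
at every point, then the normalized Ricci flow starting at $g$ converges to a metric of constant positive curvature.
\end{proposition}

\begin{proof}
We first choose $\theta=\theta(\Lambda,\delta)\le\delta/(210\Lambda^2)$ small, and then $\varepsilon\le\delta/40$ small in terms of $\delta$ and $\theta$. Let $g(t)$ be the maximal unnormalized Ricci flow starting at $g$. Its existence time is finite and $\rho$ stays positive. Put
$$m(t)=\max_M\rho(\cdot,t),\qquad a(t)=\int_0^tm(t')\,dt'.$$

\emph{Step 1. As long as $a(t)\le\theta$,}
\begin{equation}\label{step1}
\|W\|\le2\Lambda\rho,\qquad|E|\le2\varepsilon\rho,\qquad\omega(W)\le\Big(2-\frac\delta2\Big)\rho.
\end{equation}

On any initial interval where the first two inequalities hold, \eqref{eE2} and \eqref{eW} give
$$\|\Box W\|\le21\Lambda^2m\rho,\qquad|\Box E|\le16\Lambda\varepsilon m\rho.$$
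By \eqref{om}, also $\omega(\Box W)\le105\Lambda^2m\rho$. Since $\Box\rho\ge0$, the maximum principle yields
\begin{gather*}
\|W\|\le(\Lambda+21\Lambda^2a)\rho,\qquad|E|\le\varepsilon(1+16\Lambda a)\rho,\\
\omega(W)\le(2-\delta+105\Lambda^2a)\rho.
\end{gather*}
For $a\le\theta$ these imply \eqref{step1}, with strict inequality in the first two bounds. The claim follows by continuity.

In this range $\Box\rho\le3m\rho$ by \eqref{erho}. Therefore
\begin{equation}\label{growth}
m(t)\le e^{3\theta}m(t')\le2m(t')\qquad\text{for }t'\le t.
\end{equation}
In particular the curvature stays bounded while $a\le\theta$. So there is a time $t_0$, before the singular time, with $a(t_0)=\theta$. Integrating \eqref{growth} in $t'$ gives $t\,m(t)\le2\theta$ on $[0,t_0]$.

Apply Lemma \ref{shi} on $[t/2,t]$ with $K=16\Lambda m(t/2)$ and $e=4\varepsilon m(t/2)$. Its hypotheses hold for small $\theta$, by \eqref{Rnorm}, \eqref{step1} and \eqref{growth}. Thus, for $0<t\le t_0$,
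\begin{equation}\label{der}
|\nabla E|\le C\varepsilon\,\frac{m(t/2)}{\sqrt t},\qquad|\nabla^2E|\le C\varepsilon\,\frac{m(t/2)}t.
\end{equation}

\emph{Step 2. There is $t_1\in(0,t_0]$ with $t_1m(t_1)\ge\theta/3$ and $m(t_1/2)\le\sqrt2\,m(t_1)$.}

Let $t_1$ maximize $\sqrt t\,m(t)$ on $[0,t_0]$. Then $m\le\sqrt2\,m(t_1)$ on $[t_1/2,t_1]$. Suppose that $t_1\le t_0/2$. By \eqref{erho}, \eqref{schur} and \eqref{der},
$$\partial_t\rho\ge\Delta\rho\ge-C\varepsilon\,\frac{m(t_1)}t\qquad\text{on }[t_1,2t_1].$$
Hence $m(2t_1)\ge(1-C\varepsilon)m(t_1)$. For small $\varepsilon$ this contradicts the choice of $t_1$. So $t_1>t_0/2$, and
$$\theta=\int_0^{t_0}m\,dt\le\sqrt{t_1}\,m(t_1)\int_0^{t_0}\frac{dt}{\sqrt t}\le2\sqrt2\,t_1m(t_1).$$

From now on we work with the metric $g(t_1)$, and rescale the flow so that $m(t_1)=1$. By \eqref{der} and \eqref{schur},
\begin{equation}\label{slice}
|\nabla\rho|\le\frac{C\varepsilon}{\sqrt{n\theta}},\qquad|\nabla^2E|\le\frac{C\varepsilon}\theta.
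\end{equation}

\emph{Step 3. We have $\rho\ge\frac12$ on $M$.}

This is the argument with Myers' theorem from \cite{H1}. Let $\rho(p)=1$. For small $\varepsilon$, \eqref{slice} gives $\rho\ge\frac12$ on the ball of radius $7\sqrt n$ about $p$. On this ball $\Ric\ge(1-2\varepsilon)\rho\,g\ge\frac14g$. A minimizing geodesic in the ball therefore has length at most $2\pi\sqrt{n-1}<7\sqrt n$. So the ball is all of $M$.

\emph{Step 4. We have $|E|+|W|\le\rho/10$ on $M$.}

By \eqref{step1} and Step 3,
$$2\rho-\omega(W)-2|E|\ge\Big(\frac\delta2-4\varepsilon\Big)\rho\ge\frac\delta8.$$
At a maximum point of $|W|$, Proposition \ref{boch} and \eqref{slice} give
$$\max|W|\le\frac{32}\delta\max|\nabla^2E|\le\frac{C\varepsilon}{\delta\theta}.$$
For small $\varepsilon$ this is at most $\frac1{40}\le\frac\rho{20}$. Also $|E|\le2\varepsilon\rho\le\frac\rho{20}$.

Lemma \ref{target} now applies to $g(t_1)$. None of the conditions imposed on $\theta$ and $\varepsilon$ involved $n$, so the proof is complete.
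\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Let $\varepsilon$ be the smaller of $\frac1{600}$ and the constant $\varepsilon(32,\frac1{100})$ of Proposition \ref{main}. Lemma \ref{bound} gives $\|W\|\le32\rho$, and Proposition \ref{range} gives $\omega(W)\le(2-\frac1{100})\rho$. The theorem follows from Proposition \ref{main}. \qed

\subsection{Proof of Theorem \ref{th1}}

If $\mathring R$ is $k$-positive, then $s>0$, and $\mathring R$ is $k'$-positive for all $k\le k'<N$. By Theorem \ref{th2}, it suffices to check that $k_n\ge n+\frac{n-2}n$.

For $n\ge11$, \eqref{Cbounds} gives $k_n\ge\frac65(n-1)\ge n+1$. For the remaining dimensions, \eqref{Cn} gives
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
n&5&6&7&8&9&10\\\hline
k_n>&5.65&6.81&7.98&9.16&10.35&11.55\\
n+\frac{n-2}n\le&5.60&6.67&7.72&8.75&9.78&10.80
\end{array}$$
This completes the proof. \qed

\end{document}
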